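# Crystallization pre-empts the Kauzmann point in a lattice glass model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the three-dimensional lattice glass of Pica Ciamarra, Tarzia, de Candia and Coniglio indicate that its liquid is lost to crystallization above an extrapolated Kauzmann temperature $T_K\simeq0.05$. We derive rigorous bounds that establish this ordering without locating $T_K$. For all $T\le0.088$, all initial states and all large volumes, the density rises above $0.83$ within an Arrhenius time. The metastability limit of a liquid of lower density therefore lies strictly above any $T_0<0.088$ at which its relaxation time would diverge. This range contains the published estimates $0.04$, $0.05$ and $0.087$. We also show that no liquid branch can reach the specific volume of the crystal, and that for $T\le0.05$ aging leads to a state in which at least 72% of the unit cells are perfect.

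## I. Introduction

Whether the slowing down of supercooled liquids ends in a thermodynamic transition is an unsettled question of glass physics [1]. The candidate transition lies where neither experiments nor simulations can equilibrate, so it must be located by extrapolation. Lattice glasses [2] make this regime more accessible, and they are simple enough to allow exact statements.

We consider the monodisperse model of Pica Ciamarra, Tarzia, de Candia and Coniglio (PCTCC) [3]. On the Bethe lattice it has a Kauzmann transition at $T\simeq0.087$, and its zero-temperature glass has density $\rho=0.8265$. On the cubic lattice it has a crystal of density $6/7$, which melts on heating at $T\simeq0.15$. The liquids equilibrated in Ref. [3] reach $\rho=0.821$.

An extrapolation is meaningful only while the liquid survives. Kauzmann [4] proposed that it ends at a metastability limit, where crystallization becomes faster than relaxation. Such a limit was observed in a lattice spin model in Ref. [5]. For the PCTCC model, Seif, Loscar and Grigera [6] estimated $T_K\simeq0.05$ from the specific volume and fitted a Vogel–Fulcher law with $T_0=0.04$. Short-time dynamics on lattices of side up to 30 gave them a spinodal at $0.104\pm0.004$, and they concluded that the metastability limit lies above $T_K$.

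To our knowledge that numerical comparison is still the best result for this model. There are rigorous crystallization criteria for hard-core lattice systems [7], but they concern equilibrium, at fugacities that are unspecified or extremely large. Rigorous bounds also relate relaxation times to static lengths [8], but they do not decide whether a given metastable liquid survives.

Here we bound the lifetime of the liquid, uniformly in the volume and in the preparation. The main new ingredient is an explicit bound on the entropy, effective up to more than half the melting temperature. No simulation enters the proofs, and their arithmetic can be checked by hand.

Section II defines the model and its dynamics. Section III derives the entropy bound and applies it to the metastability limit and to aging. Section IV gives our conclusions.

## II. Model and dynamics

Each site of a periodic cubic lattice of side $L\ge10$ and volume $V=L^3$ is empty or holds one particle. Every particle points to a neighboring site, which must be empty. A configuration with $N=\rho V$ particles has weight $z^N$, where $z=e^\alpha$ and $\alpha=1/T$. We write $Z$ for the partition function and $\pi$ for the Gibbs distribution.

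The *cross* $X(y)$ consists of the site $y$ and its six neighbors. A vacancy *covers* the sites of its cross. If $D$ is the set of vacancies, then $k(x)=|D\cap X(x)|\ge1$ for all $x$, and a particle at $x$ has $k(x)$ possible orientations. The *defect density* is

$$\delta=\frac1V\sum_x[k(x)-1]=6-7\rho\ge0. \tag{1}$$

In a crystal every site is covered exactly once. One example has its vacancies on

$$\Gamma=\{x:\ x_1+2x_2+4x_3\equiv0 \bmod 7\}.$$

The cubic symmetries produce 8 such lattices, each with 7 translates, giving 56 crystals. Except in Theorem 1 we take $L$ to be a multiple of 7, so that $\ln Z\ge6\alpha V/7$.

The crystal mass fraction $m$ of Ref. [6] is the fraction of vacancies at which six particles point. At most $6|D|-N=\delta V$ vacancies fail this test, and $|D|\ge V/7$. Hence

$$m\ge1-7\delta. \tag{2}$$

For any distribution on configurations, with Shannon entropy $S$, we use the variational inequality

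$$\Phi\equiv S+\alpha\langle N\rangle\le\ln Z, \tag{3}$$

which is an equality for $\pi$.

### A. Dynamics

We use grand-canonical dynamics in continuous time. Each allowed insertion of a particle, with given site and orientation, occurs at rate 1. Each deletion occurs at rate $1/z$. Any other moves obeying detailed balance, such as hops and rotations, may be added. Metropolis rates for insertion and deletion only change the unit of time in our bounds.

## III. Results

### A. Entropy bound

**Theorem 1.** *Let $(\theta,\lambda)=(0.42,\,1.06)$, or let $0<\theta\le0.32$ and $\lambda=1+2\theta^5+\theta^6/4$. Put*

$$\alpha_0=7\ln(2/\theta)+\ln\lambda,\qquad \varphi=\ln\lambda+\tfrac74\theta^7,\qquad\varphi_L=\varphi+132/L .$$

*Then every distribution on configurations satisfies*

$$7S/V\le\alpha_0\langle\delta\rangle+\varphi_L. \tag{4}$$

We shall use this in the equivalent form

$$7\Phi/V\le6\alpha+\varphi_L-(\alpha-\alpha_0)\langle\delta\rangle. \tag{5}$$

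For $\alpha>\alpha_0$ define $\delta^*(T)=\varphi/(\alpha-\alpha_0)$. By Eq. (5), the equilibrium defect density is at most $\delta^*$ as $L\to\infty$. Table I gives some values, each valid also at all lower temperatures.

**Table I.** Constants of Theorem 1. The last column is rounded down, and $\alpha_0,\varphi,\delta^*$ are rounded up.

| $\theta$ | $\alpha_0$ | $\varphi$ | $T$ | $\delta^*(T)$ | $(6-\delta^*)/7$ |
|---|---|---|---|---|---|
| 0.42 | 10.983 | 0.0624 | 0.088 | 0.164 | 0.8337 |
| 0.42 | 10.983 | 0.0624 | 1/12 | 0.062 | 0.8482 |
| 0.32 | 12.836 | 0.0076 | 1/15 | 0.0036 | 0.8566 |
| 1/7 | 18.474 | $1.24\times10^{-4}$ | 1/20 | $8.2\times10^{-5}$ | 0.8571 |

The proof reveals the vacancies one at a time and shows that nearly every choice creates overlaps. Branching arguments are standard for counting dominating sets [9]. Here we combine one with the lattice geometry and a short look-ahead.

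**Proof.** *Step 1: costs.* For any set $A$ of vacancies let $k_A(x)=|A\cap X(x)|$, and call $x$ covered if $k_A(x)\ge1$. Define

$$w(A)=\prod_{x\ \mathrm{covered}}(\theta/2)^{k_A(x)-1}\prod_{x\ \mathrm{covered},\ x\notin A}k_A(x).$$

Since $k\le2^{k-1}$, we have $w(A)\le1$.

Suppose we add $y$ to $A$ when $j$ sites of $X(y)$ are already covered. Each of those sites multiplies $w$ by at most $\theta$. If $y$ itself is covered, then $y$ and an adjacent vacancy each contribute at most $\theta/2$. So $w$ is multiplied by at most

$$\theta^j\ \text{ if $y$ is uncovered},\qquad \theta^j/4\ \text{ if $y$ is covered}.$$

We call this the *cost* of $y$. Covering more sites can only lower it.

*Step 2: exploration.* Let $W$ be the set of sites having a coordinate within 4 of 0 modulo $L$, so $|W|\le27L^2$. Given $D$, start from $A=D\cap W$. Every site with a coordinate within 3 of 0 is then covered, so the periodic boundary plays no role below.

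Order the sites by their third coordinate, then their second, then their first. Take the first uncovered site $x$ as origin. Write $(i,j)$ for the sites of its layer, and $y^\pm$ for the sites directly above and below $y$. All lower layers are covered. So are the sites $(i,j)$ with $j<0$, or with $j=0$ and $i<0$. Name six sites ahead of $x$:

$$p_1=(1,0),\quad p_2=(0,1),\quad p_3=(-1,1),\quad p_4=(1,1),\quad p_5=(2,0),\quad p_6=(0,2).$$

One round of the exploration is as follows.

1. If $D$ contains a site of $X(x)$ other than $x^+$, add one such site to $A$ and end the round.
2. Otherwise $x^+$ is the only vacancy in $X(x)$. Add it, at cost at most 1.
3. Optionally, continue with the first uncovered site $p$ among $p_1,\dots,p_6$. Add a vacancy of $D$ that covers $p$. It must lie in $X(p)\setminus X(x)$.

The candidates in case 1 are $p_2$, $p_1$, $x$, and the three backward sites $(-1,0)$, $(0,-1)$, $x^-$. Put

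$$u=(\theta^5+\theta^6)/4,\qquad r=\theta^4/4+u,\qquad r'=\theta^5/4+u.$$

The backward sites together cost at most $r$, or $r'$ if $p_3$ is covered. Table II bounds the total cost $P$ of the six candidates, term by term in this order.

The table also bounds the total cost $R$ of the candidates for covering $p$, in the order listed. The final term $u$ accounts for $p^-$ and, when $p=p_1$ or $p_5$, for the site $(1,-1)$ or $(2,-1)$. The ten rows exhaust all possibilities; if several apply, use the first.

**Table II.** Costs in one round. Columns 2 and 3 list indices of the sites $p_i$.

| Row | Covered | Uncovered | $P$ | Candidates for covering $p$ | $R$ |
|---|---|---|---|---|---|
| 1 | none | 1–6 | $\theta+\theta^2+\theta^3+r$ | $p_4,p_5,p_1^+$ | see text |
| 2 | 5 | 1 | $\theta+\theta^3+\theta^3+r$ | $p_4,p_5,p_1^+$ | $\theta+\frac{\theta^3}4+\frac{\theta^2}4+u$ |
| 3 | one of 2, 3, 4, 6 | 1 | $\theta^2+\theta^2+\theta^3+r$ | $p_4,p_5,p_1^+$ | $\theta+\theta^2+\frac{\theta^2}4+u$ |
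| 4 | 1 | 2, 3, 4, 6 | $\theta+\frac{\theta^3}4+\theta^4+r$ | $p_6,p_4,p_3,p_2^+$ | see text |
| 5 | 1, and one of 3, 4, 6 | 2 | $\theta^2+\frac{\theta^3}4+\theta^4+r$ | $p_6,p_4,p_3,p_2^+$ | $\theta+\theta^2+\theta^2+\frac{\theta^2}4+u$ |
| 6 | 1, 2 | 3 | $\frac{\theta^2}4+\frac{\theta^3}4+\theta^5+r$ | $(-1,2),(-2,1),p_3,p_3^+$ | $\theta+\theta^2+\theta^3+\theta^2+u$ |
| 7 | 1–3 | 4 | $\frac{\theta^3}4+\frac{\theta^3}4+\theta^5+r'$ | $(2,1),(1,2),p_4,p_4^+$ | $\theta+\theta+\theta^3+\theta^2+u$ |
| 8 | 1–4 | 5 | $\frac{\theta^4}4+\frac{\theta^4}4+\theta^5+r'$ | $(3,0),(2,1),p_5,p_5^+$ | $\theta^2+\theta^2+\theta^3+\theta+u$ |
| 9 | 1–5 | 6 | $\frac{\theta^4}4+\frac{\theta^5}4+\theta^5+r'$ | $(0,3),(1,2),(-1,2),p_6,p_6^+$ | $\theta+\theta^2+\theta^2+\theta^2+\theta+u$ |
| 10 | 1–6 | none | $\frac{\theta^5}4+\frac{\theta^5}4+\theta^5+r'$ | none | $\infty$ |

In rows 1 and 4 a round can add a third vacancy, whose cost we include in $R$ with a factor $1/\lambda$.

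In row 1, choose $p_4$ if it belongs to $D$. Then $p_5$ is still uncovered, and we cover it. The candidates $p_5^+,(3,0),(2,1),p_5$ and the backward ones cost at most

$$U_1=\theta+\theta^2+\theta^3/4+\theta^4+u.$$

If $p_4\notin D$, then $p_2$ is still uncovered after $p_1$ has been covered, and we cover $p_2$. The candidates $p_6,p_3,p_2^+,p_2^-$ cost at most $U_2=\theta+\theta^2+\theta^2/4+u$. Thus

$$R=\big[\theta U_1+(\theta^2+\theta^2/4+u)U_2\big]/\lambda\qquad\text{(row 1)}.$$

In row 4, if $p_6$ is chosen then $p_3$ is still uncovered, and we cover it. The candidates $p_3^+,(-2,1),(-1,2),p_3,p_3^-$ cost at most $U_3=2\theta^2+\theta^3/4+\theta^4+u$. Thus

$$R=\theta U_3/\lambda+9\theta^2/4+u\qquad\text{(row 4)}.$$

*Step 3: summation.* Give each added vacancy the weight $\text{cost}/\lambda$, and take the optional continuation exactly when $R<\lambda$. The weights of all outcomes of a round then sum to at most 1, provided that

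$$P+\min\{1,R/\lambda\}\le\lambda. \tag{6}$$

For $(\theta,\lambda)=(0.42,1.06)$, the left side in rows 1–10 is at most

$$1.056,\ 1.041,\ 1.048,\ 1.014,\ 1.014,\ 0.892,\ 1.059,\ 0.840,\ 1.033,\ 1.028 .$$

For $\theta=0.32$ and $\lambda=1$, the value of $P+R$ in rows 1–9 is at most

$$0.66,\ 0.75,\ 0.70,\ 0.65,\ 0.68,\ 0.60,\ 0.80,\ 0.57,\ 0.96 .$$

These values decrease when $\theta$ decreases or $\lambda$ increases. Row 10 requires $\lambda\ge1+2\theta^5+\theta^6/4$. So Eq. (6) holds for all the stated pairs.

The list of possible outcomes of a round depends only on $A$, and each outcome covers $x$. By induction on the number of uncovered sites, all complete histories from a given start have total weight at most 1.

Once every site is covered, each remaining vacancy of $D$ costs at most $\theta^7/4$. The start, the history and the remaining vacancies determine $D$. Therefore

$$\sum_Dw(D)\lambda^{-|D|}\le2^{27L^2}(1+\theta^7/4)^V. \tag{7}$$

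Now $w(D)$ equals $(\theta/2)^{7|D|-V}$ times the number of configurations with vacancy set $D$, and $e^{-\alpha_0}=(\theta/2)^7/\lambda$. The left side of Eq. (7) is thus $e^{-6\alpha_0V/7}\lambda^{-V/7}Z(\alpha_0)$. This gives $7\ln Z(\alpha_0)\le V(6\alpha_0+\varphi_L)$. Applying Eq. (3) at $\alpha_0$ yields Eq. (4). ∎

### B. Metastability limit

#### 1. Restricted ensembles

Following Penrose and Lebowitz [10], a metastable phase is described by restricting the Gibbs distribution to a fixed set $\mathcal L$ of configurations. For example, $\mathcal L$ may forbid large crystallites. We allow any nonempty $\mathcal L$ and write $\delta_{\mathcal L}(T)$ for its mean defect density.

**Theorem 2.** *For every $T<1/\alpha_0$, every configuration in $\mathcal L$ has*

$$\delta\ge T\,\big[(\alpha-\alpha_0)\,\delta_{\mathcal L}(T)-\varphi_L\big]. \tag{8}$$

**Proof.** For the restricted ensemble, $\Phi$ is the logarithm of the restricted partition function. Hence $\Phi\ge\alpha V(6-\delta)/7$ for each configuration in $\mathcal L$. Insert this in Eq. (5). ∎

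Consequently, if $\delta_{\mathcal L}(T)>\delta^*(T)$ at a single temperature, the ensemble stays a finite distance from the crystal density at all temperatures. Arguments against a Kauzmann point based on the entropy of defects go back to Stillinger [11]. Equation (8) gives an explicit obstruction for this model.

The Kauzmann point of Ref. [6] is the temperature at which the extrapolated liquid volume reaches $7/6$. No liquid with $\rho\le0.848$ at $T=1/12$ has such a point. A straight line through volume $7/6$ at $T=0.05$ could satisfy Eq. (8) at $T=1/15$ only by keeping $\rho>0.85$ up to $T=0.15$. The simulated liquid is much less dense, so its branch must end, or leave that line, above $0.05$.

We will need one numerical case. Suppose that $\langle m\rangle\le0.79$ in $\mathcal L$ at $T=1/15$. Then Eq. (2) gives $\delta_{\mathcal L}\ge0.03$. For large $L$, Eq. (8) shows that every configuration of $\mathcal L$ has $\delta\ge0.0038>\delta^*(1/15)$.

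#### 2. Lifetime of the liquid

Theorem 2 leaves room for an ideal glass at a density below that of the crystal. We now show that such a state cannot last.

**Theorem 3.** *Let $\alpha>\alpha_0$, and let $\ell$ be an integer with $6\le\ell<L$. For every initial distribution and every $t\ge\exp(3\ell^2/T)$,*

$$\langle\delta(t)\rangle\le\frac{\varphi_L+36\alpha/\ell}{\alpha-\alpha_0}. \tag{9}$$

*Moreover, for any $\delta_0$ with $\Delta\equiv(\alpha-\alpha_0)\delta_0-\varphi_L>0$,*

$$\mathrm{Prob}\,[\delta(t)\ge\delta_0]\le\frac{37\alpha}{\ell\,\Delta}. \tag{10}$$

The proof combines Theorem 1 with standard tools: canonical paths [12], a logarithmic Sobolev inequality [13], the entropy inequalities of Han and Shearer [14], and monotonicity of the free energy [15].

**Proof.** *Step 1: relaxation of a cube.* Let $B$ be a cube of side $\ell$, with the outside frozen in a configuration $\omega$. Let $\pi^\omega$ and $Z^\omega$ be its Gibbs distribution and partition function. Define

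$$\mathcal E^\omega(g)=\sum\pi^\omega(\xi)\,[g(\xi')-g(\xi)]^2,$$

where the sum runs over all allowed insertions $\xi\to\xi'$ in $B$.

Number the sites of $B$ lexicographically from 1 to $n=\ell^3$. Neighbors then differ in number by at most $\ell^2$. For $-\ell^2\le i<n$, let $M_i$ consist of the sites of $B$ numbered $i+1,\dots,i+\ell^2+1$.

Given two allowed fillings $\sigma,\sigma'$ of $B$, let $\zeta_i$ equal $\sigma'$ before $M_i$, be empty on $M_i$, and equal $\sigma$ after $M_i$. Define $\bar\zeta_i$ by exchanging $\sigma$ and $\sigma'$. We go from $\sigma$ to $\sigma'$ through the $\zeta_i$, alternately deleting a particle of $\sigma$ and inserting one of $\sigma'$.

Every $\bar\zeta_i$ and every configuration on this path is allowed. Indeed, constraints couple only neighbors, and at least $\ell^2$ consecutive empty sites separate the two parts. The path has at most $2n$ moves. Each is, up to direction, an insertion into some $\zeta_i$ at site $i+1$ or $i+\ell^2+1$.

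The pair $(\sigma,\sigma')$ is determined by $\zeta_i$, $\bar\zeta_i$ and the two fillings of $M_i$. If these fillings contain $j$ particles in total, then

$$\pi^\omega(\sigma)\pi^\omega(\sigma')=z^j\,\pi^\omega(\zeta_i)\pi^\omega(\bar\zeta_i).$$

Summing over $\bar\zeta_i$ and the fillings gives at most $(1+6z)^{2\ell^2+2}\pi^\omega(\zeta_i)$. Each site serves as an insertion site for two values of $i$. Write

$$\mathrm{Var}\,g=\tfrac12\sum_{\sigma,\sigma'}\pi^\omega(\sigma)\pi^\omega(\sigma')[g(\sigma)-g(\sigma')]^2$$

and apply the Cauchy–Schwarz inequality along each path. This gives

$$\mathrm{Var}\,g\le2\ell^3(1+6z)^{2\ell^2+2}\,\mathcal E^\omega(g). \tag{11}$$

Let $\mathrm{Ent}\,h=\langle h\ln h\rangle-\langle h\rangle\ln\langle h\rangle$. On a finite probability space with smallest probability $\pi_{\min}$, one has $\mathrm{Ent}\,g^2\le[2+\ln(1/\pi_{\min})]\,\mathrm{Var}\,g$ [13]. Here $\pi_{\min}\ge(1+6z)^{-\ell^3}$, so for every $\omega$,

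$$\mathrm{Ent}\,g^2\le\tau\,\mathcal E^\omega(g),\qquad \tau=2\ell^3\big[2+\ell^3\ln(1+6z)\big](1+6z)^{2\ell^2+2}. \tag{12}$$

For the three pairs of Table I, and for all others in Theorem 1, $\alpha>10$. Hence $\ln(1+6z)\le1.2\alpha$. With $\ell\ge6$ this gives

$$\ell\tau\le3\alpha\ell^7e^{2.5\alpha\ell^2}\le e^{3\alpha\ell^2}.$$

*Step 2: from cubes to the lattice.* Fix an order on all sites. Conditioning reduces entropy, so the chain rule gives

$$S(\sigma_B|\sigma_{B^c})\le\sum_{x\in B}S(\sigma_x|\sigma_{<x})\le S(\sigma_B).$$

Summing over the $V$ translates of $B$,

$$\sum_BS(\sigma_B|\sigma_{B^c})\le\ell^3S\le\sum_BS(\sigma_B). \tag{13}$$

Let $Z^\circ$ be the partition function of a cube of side $\ell-2$ with empty surroundings. Apply the right inequality to $\pi$ with cubes of that side, and use Eq. (3) in each cube. This gives $V\ln Z^\circ\ge(\ell-2)^3\ln Z$. Also $Z^\omega\ge Z^\circ$ for every $\omega$, because the outer layer of $B$ can be left empty.

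Now take any distribution $h\pi$. For each cube,

$$S(\sigma_B|\sigma_{B^c})+\alpha\langle N_B\rangle=\langle\ln Z^\omega\rangle-\sum_\omega\pi(\omega)\,\mathrm{Ent}_{\pi^\omega}h .$$

Sum over $B$, and use Eq. (12) and the left inequality in Eq. (13). The result is

$$\Phi\ge(1-2/\ell)^3\ln Z-\tau\,\mathcal E(\sqrt h), \tag{14}$$

where $\mathcal E$ is the insertion form of the whole lattice.

*Step 3: time evolution.* Detailed balance and $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$ imply $d\Phi/dt\ge4\mathcal E(\sqrt h)$. Additional moves only increase the left side.

By Eq. (14), $G=(1-2/\ell)^3\ln Z-\Phi$ satisfies $dG/dt\le-4G/\tau$. Since $\Phi(0)\ge0$, we obtain $G(t)\le e^{-4t/\tau}\ln Z$. For $t\ge\ell\tau$, the inequality $(1-2/\ell)^3-e^{-4\ell}\ge1-6/\ell$ gives

$$\Phi(t)\ge(1-6/\ell)\ln Z. \tag{15}$$

Together with $\ln Z\ge6\alpha V/7$ and Eq. (5), this proves Eq. (9).

Finally, let $q$ be the probability in Eq. (10). By Eq. (5), the distribution conditioned on $\delta\ge\delta_0$ has

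$$\Phi\le V(6\alpha-\Delta)/7\le\Big(1-\frac{\Delta}{6\alpha}\Big)\ln Z.$$

Splitting the entropy according to this event gives

$$\Phi(t)\le\ln2+\Big(1-\frac{q\Delta}{6\alpha}\Big)\ln Z.$$

Comparison with Eq. (15) yields $q\Delta\le36\alpha/\ell+7(\ln2)/V\le37\alpha/\ell$. ∎

Define the *lifetime* of a set of configurations as the time after which its probability stays at or below $1/2$.

**Corollary.** *Fix $T_1\le0.088$ and $\delta_0>\delta^*(T_1)$. There is a constant $E$ such that the set $\{\delta\ge\delta_0\}$ has lifetime at most $e^{E/T}$, for all $T\le T_1$, all initial states and all sufficiently large $L$.*

**Proof.** Choose $L_0$ so that $\Delta>0$ at $T=T_1$, $L=L_0$. The ratio $\alpha/\Delta$ decreases as $\alpha$ or $L$ increases. Take an integer $\ell\ge\max(6,\,74\alpha/\Delta)$, evaluated at $(T_1,L_0)$, and put $E=3\ell^2$. Then apply Eq. (10). ∎

A liquid can equilibrate only if its relaxation time $\tau_R$ does not exceed its lifetime. So wherever a liquid with $\delta\ge\delta_0$ exists below $T_1$, it obeys

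$$T\ln\tau_R\le E.$$

Suppose its relaxation law has $T\ln\tau_R\to\infty$ as $T$ decreases to some $T_0$ with $0\le T_0<T_1$. The inequality then fails on an interval above $T_0$. **The metastability limit therefore lies strictly above $T_0$.** This applies to the Vogel–Fulcher law, to a divergence at an ideal glass transition, and to super-Arrhenius laws with $T_0=0$.

The only assumption on the liquid is the density condition, which is mild:

- For $T_1=0.088$ it suffices that $\rho\le0.83$. This includes the Bethe-lattice glass and the densities equilibrated in Ref. [3]. The range $T_0<0.088$ contains the estimates $0.04$, $0.05$ and $0.087$.
- For $T_1=1/12$ it suffices that $\rho\le0.848$.
- For $T_1=1/15$, Theorem 2 supplies the condition for every restricted ensemble with $\langle m\rangle\le0.79$ at $T=1/15$.

### C. Aging

Choose $\ell=\lfloor(T\ln t/3)^{1/2}\rfloor$ in Eq. (9). As $L\to\infty$, after any thermal history followed by a time $t$ at temperature $T\le0.088$,

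$$\langle\delta(t)\rangle\le\delta^*(T)+O\big[(T\ln t)^{-1/2}\big]. \tag{16}$$

It remains to show that a small defect density means crystalline order, and not a very dense glass. A set of vacancies covering every site once is a perfect Lee code. In three dimensions this code is known to be unique up to symmetry [16]. We need a local version with an explicit range.

**Lemma.** *Suppose every site of a rectangular box is covered exactly once. After four layers are removed from each face, the configuration coincides with one of the 56 crystals.*

**Proof.** We use lattice distance. Two vacancies in the box are at distance at least 3, since otherwise both would cover a site of the box. Take as origin a vacancy for which the cube $[-3,3]^3$ lies in the box. Its *shell* is the set of vacancies at distance 3.

Classify sites by the absolute values of their coordinates. The shell must cover the 6 sites of type 200 and the 12 sites of type 110. Among these sites:

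- a vacancy of type 300 covers one of type 200;
- a vacancy of type 210 covers one of each type;
- a vacancy of type 111 covers three of type 110.

There are thus at most six vacancies of type 210, and at least two of type 111. Any two of the latter differ in at least two signs.

Suppose two differ in exactly two signs, say $(1,1,1)$ and $(1,-1,-1)$. Each of the next deductions follows by listing the seven sites that could cover a given site and discarding those too close to a known vacancy.

1. The site $(2,0,0)$ forces a vacancy at $(3,0,0)$.
2. If $(2,1,-1)$ were a vacancy, the sites $(1,2,0)$ and $(2,2,0)$ would force vacancies at $(1,3,0)$ and $(2,3,0)$. These are adjacent, so $(2,1,-1)$ is not a vacancy.
3. The sites $(2,1,0)$ and $(2,0,-1)$ then force vacancies at $(2,2,0)$ and $(2,0,-2)$.
4. Nothing can now cover $(1,1,-1)$, a contradiction.

So there are exactly two vacancies of type 111, and they are opposite, say $\pm(1,1,1)$. Six vacancies of type 210 must match the six remaining sites of type 110 with the six sites of type 200. These twelve sites form a cycle, which has two perfect matchings. One gives the shell of $\Gamma$,

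$$\pm(1,1,1),\quad\pm(2,-1,0),\quad\pm(0,2,-1),\quad\pm(-1,0,2).$$

The other gives its mirror image. Hence every shell is that of one of the eight lattices.

Now let the origin have the shell of $\Gamma$, and let $v$ be a vacancy in this shell whose own cube also lies in the box. By symmetry, $v=(1,1,1)$ or $v=(2,-1,0)$. In each case $v$ belongs to just one other lattice. If $v$ had that lattice's shell, we would reach a contradiction:

- For $v=(1,1,1)$, there would be a vacancy at $v+(1,-2,0)=(2,-1,1)$, adjacent to $(2,-1,0)$.
- For $v=(2,-1,0)$, there would be a vacancy at $v+(-1,-1,1)=(1,-2,1)$, adjacent to $(0,-2,1)$.

Thus $v$ and the origin belong to the same crystal.

In the reduced box, adjacent sites are covered by equal vacancies or by vacancies at distance 3. The cubes of these vacancies lie in the original box. All of them therefore belong to one crystal, and they fix every occupation and orientation in the reduced box. ∎

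By Eq. (1), at most $\delta V$ sites are covered more than once. The fraction of cubes of side $a$ that are not perfect crystal is therefore at most $(a+8)^3\delta$.

For $T\le0.05$, Eq. (16) and Table I give $\langle m\rangle>0.999$ at late times. They also show that on average **at least 72% of all $7\times7\times7$ cubes are exactly crystalline**, because $15^3\times8.2\times10^{-5}<0.28$. Taking $\alpha_0\simeq\alpha-1$ gives $\delta^*=O(e^{-5\alpha/7})$, so this fraction tends to one as $T\to0$ for cubes of any fixed size. Aging at the estimated Kauzmann temperature thus ends in crystalline order, whatever the preparation.

## IV. Conclusions

We have turned the numerical ordering found in Ref. [6] into a rigorous statement and widened its scope. Below $T=0.088$, the lifetime of a liquid or glass of the PCTCC model with $\rho\le0.83$ is at most Arrhenius. Its metastability limit therefore precedes any divergence of the relaxation time in this range. The conclusion holds in the thermodynamic limit, for every preparation, and with any reversible moves added to the grand-canonical dynamics. It covers the Bethe-lattice Kauzmann temperature as well as the lower extrapolated one. In addition, the volume crossing used to estimate $T_K$ cannot occur on a liquid branch.

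The bounds do not locate the metastability limit, for which $0.104$ remains a numerical estimate. Our activation energy is very large: the proof gives $E\simeq2.5\times10^6$ for $T_1=0.05$ and $\rho\le0.83$. The margin it guarantees above $T_0$ is correspondingly small. We have not determined the aging exponent or treated dynamics at fixed particle number, and the crystalline order we prove extends over large but finite distances.
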